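\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bt}{\underline{t}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\pnk}{\mathbb{P}^{n_1} \times \cdots \times \mathbb{P}^{n_k}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ix}{I_{\X}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\ri}{\operatorname{ri}}

\begin{document}

\title[Regularity of points via interpolation]
{Regularity of points in multi-projective spaces via interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

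\begin{abstract}
We give short proofs of two theorems of H\`a and Van Tuyl on points in
$\pnk$: their formula for the Castelnuovo-Mumford regularity of reduced
points in generic position, and their upper bound for fat points.
The first becomes a dimension count and the second a single induction on
the degree. The argument lowers the upper bound by $k-1$, and the
resulting bound is sharp.
\end{abstract}

\maketitle

\section*{Introduction}

This paper gives a simpler proof of the results of H\`a and Van Tuyl
\cite{HVT} on the Castelnuovo-Mumford regularity of points in a product
of projective spaces.

For fat points in linearly general position in $\pr^n$, the sharp
regularity bound is due to Catalisano, Trung and Valla \cite{CTV}, who
extended a theorem of Segre for the plane. Nagel and Trok \cite{NT}
later treated arbitrary supports in $\pr^n$ by means of matroid
partitions. The method of \cite{CTV} was carried over to $\pnk$ in
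\cite{HVT}, and multi-graded notions of regularity for the same schemes
were then studied in \cite{SV,SVW}.

Let $R$ be the coordinate ring of $\pnk$, where
$n_1 \geq \cdots \geq n_k \geq 1$. Let $\X = \{P_1,\ldots,P_s\}$ be a set
of distinct points with ideals $\wp_1,\ldots,\wp_s$. Given integers
$m_1 \geq \cdots \geq m_s \geq 1$, the fat point scheme
$Z = m_1P_1 + \cdots + m_sP_s$ has ideal
$I_Z = \wp_1^{m_1} \cap \cdots \cap \wp_s^{m_s}$. The regularity $\reg$
and the regularity index $\ri$ always refer to the grading of $R$ by
total degree.

The first result, \cite[Theorem 2.4]{HVT}, says that if $\X$ is in
generic position, that is, has maximal multi-graded Hilbert function, then
\[
\reg(\Ix) = \max\{d_1+1,\ldots,d_k+1\}, \qquad
d_j = \min\left\{d \in \N ~\left|~ \binom{d+n_j}{d} \geq s\right.\right\}.
\]
The second, \cite[Theorem 3.6 and Corollary 3.7]{HVT}, says that for
$s \geq 2$ fat points with generic support one has $\ri(R/I_Z) \leq T$
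and $\reg(I_Z) \leq T+k$, where
\[
T = \max\left\{m_1+m_2-1,
\left\lfloor \frac{\sum_{i=1}^s m_i + n_k - 2}{n_k} \right\rfloor\right\}.
\]
We prove both results, with $T+1$ in place of $T+k$. In the second,
genericity must be understood to hold for subsets of $\X$ too. It is
used that way in \cite[Lemma 3.4]{HVT}, and the bounds are false if only
the Hilbert function of $\X$ itself is assumed maximal
(Example \ref{example}). We need only that any $n_k+1$ or fewer of the
points be linearly independent in each factor. For $k=1$ this is the
hypothesis of \cite{CTV}.

Our approach is to find the first degree in which the map
$R \to \bigoplus_i R/\wp_i^{m_i}$ is onto. That this degree determines
the regularity is standard for points in $\pr^n$, and the usual argument
works equally well for the union of disjoint fat linear spaces that
$I_Z$ defines in the total grading. (In a similar spirit, Rice
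\cite[Theorem 3.5]{R} obtains the regularity of generic lines from their
Hilbert function.) For reduced points the degree is read off from the
definition of generic position. Thus we need neither the Bayer-Stillman
criterion nor the results of \cite{VT} on the generators of $\Ix$, on
which the proof in \cite{HVT} rests.

For fat points we keep two ideas from \cite{CTV} and \cite{HVT}: to
separate one point $P$ from the rest, and to pass hyperplanes through
the points of largest multiplicity. Multiplication by suitable forms
vanishing at $P$ is also used in \cite[Section 3]{NT}. The simplification
is to lower the multiplicity of $P$ together with the others, one linear
form at a time. The resulting induction replaces the filtration, the
construction of products of hyperplanes, the analysis of monomials and
the induction on $s$ in \cite[Section 3]{HVT}. Beyond this we use only
basic properties of local cohomology.

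Section 1 relates the regularity to the map above. Section 2 deals with
reduced points, and Section 3 with fat points.

\section{Preliminaries}

We work over an algebraically closed field $\kk$ of any characteristic,
and keep the notation of the introduction. The ring
$R = \kk[x_{j,l} \mid 1 \leq j \leq k,\ 0 \leq l \leq n_j]$ is
$\N^k$-graded by $\deg x_{j,l} = e_j$, the $j$th unit vector. We write
$|\bt| = t_1+\cdots+t_k$ for $\bt \in \N^k$, and
$R_t = \bigoplus_{|\bt| = t} R_{\bt}$ for $t \in \N$.

\begin{definition}
The set $\X$ is in {\it generic position} if
$\dim_{\kk} (R/\Ix)_{\bt} = \min\{\dim_{\kk} R_{\bt}, s\}$ for every
$\bt \in \N^k$.
\end{definition}

Let $M \neq 0$ be a finitely generated graded $R$-module. Its
{\it regularity index} $\ri(M)$ is the first degree from which its
Hilbert function $H_M$ agrees with its Hilbert polynomial $HP_M$. If
$\mm$ denotes the ideal generated by all the variables, the regularity
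of $M$ is given by
\[
\reg(M) = \max\{q+t \mid H^q_{\mm}(M)_t \neq 0\};
\]
see \cite{EG} or \cite[Section 4.3]{BH}. Recall also that
$\reg(I_Z) = \reg(R/I_Z)+1$.

Define $\N^k$-graded modules $B$ and $C$ by the exact sequence
\begin{equation}\label{sequence}
0 \longrightarrow R/I_Z \longrightarrow
B = \bigoplus_{i=1}^s R/\wp_i^{m_i} \longrightarrow C \longrightarrow 0,
\end{equation}
and set $c(Z) = \inf\{t \in \N \mid C_t = 0\}$. Since $C$ is generated in
degree $0$, we have $C_t \neq 0$ exactly when $0 \leq t < c(Z)$.

\begin{lemma}\label{reduction}
If $c(Z)$ is finite, then
\begin{enumerate}
\item[$(i)$] $\reg(I_Z) = \max\{c(Z)+1,\, m_1\}$;
\item[$(ii)$] $H_{R/I_Z}(t) = HP_{R/I_Z}(t) - \dim_{\kk} C_t$ for all
$t \geq m_1-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$, choose coordinates with $\wp_i = (x_{j,l} \mid l \geq 1)$, and
put $A = \kk[x_{1,0},\ldots,x_{k,0}]$. Then $R/\wp_i^{m_i}$ is a free
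$A$-module on the monomials of degree at most $m_i-1$ in the other
variables. These variables act nilpotently, so its local cohomology can
be computed over $A$. Hence $H^0_{\mm}(B) = 0$, $\reg(B) = m_1-1$, and
$H_B(t) = HP_B(t)$ for $t \geq m_1-1$.

As $C$ has finite length, $HP_{R/I_Z} = HP_B$, and $(ii)$ follows from
\eqref{sequence}. For the same reason, the long exact sequence of local
cohomology reduces to
\[
0 \longrightarrow C \longrightarrow H^1_{\mm}(R/I_Z) \longrightarrow
H^1_{\mm}(B) \longrightarrow 0
\]
and isomorphisms $H^q_{\mm}(R/I_Z) \cong H^q_{\mm}(B)$ for $q \neq 1$.
Thus $\reg(R/I_Z) = \max\{c(Z), m_1-1\}$, which gives $(i)$.
\end{proof}

\section{The regularity of reduced points in generic position}

In this section every $m_i$ equals $1$, so that $Z = \X$.

\begin{theorem}\label{reduced}
If $\X \subseteq \pnk$ consists of $s$ points in generic position, then
\[
\reg(\Ix) = \max\{d_1+1,\ldots,d_k+1\},
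\]
where $d_j$ is the least $d \in \N$ with $\binom{d+n_j}{d} \geq s$.
\end{theorem}

\begin{proof}
Each $R/\wp_i$ has dimension one in every multi-degree $\bt \in \N^k$,
so $\dim_{\kk} B_{\bt} = s$. By generic position, $C_{\bt} = 0$ if and
only if $\dim_{\kk} R_{\bt} \geq s$.

Among the spaces $R_{\bt}$ with $|\bt| = t$, the smallest is $R_{te_k}$.
Indeed, the substitution sending $x_{j,l}$ to $x_{k,l}$ for $l \leq n_k$,
and to $0$ for $l > n_k$, maps $R_{\bt}$ onto $R_{te_k}$. Therefore
$C_t = 0$ if and only if $\binom{t+n_k}{t} \geq s$. So
$c(\X) = d_k = \max_j d_j$, and Lemma \ref{reduction} $(i)$ gives the
formula.
\end{proof}

\section{A sharp bound for fat points in $\pnk$}

We now allow arbitrary multiplicities, under the following condition on
the support.

\begin{definition}
Let $n \geq 1$. A set of points of $\pnk$ is {\it $n$-independent} if
any $n+1$ or fewer of its points have linearly independent projections
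to $\pr^{n_j}$, for each $j = 1,\ldots,k$.
\end{definition}

If the subsets of $\X$ with at most $n_k+1$ points are in generic
position, then $\X$ is $n_k$-independent, as their Hilbert functions in
degrees $e_1,\ldots,e_k$ show. In the next statement the multiplicities
may be zero and need not be ordered.

\begin{proposition}\label{separate}
Let $P,P_1,\ldots,P_r$ be $n$-independent points with ideals
$\wp,\wp_1,\ldots,\wp_r$. Suppose that $a,t,m_1,\ldots,m_r \in \N$ satisfy
\begin{equation}\label{numerical}
a + m_i \leq t \quad (1 \leq i \leq r)
\qquad\mbox{and}\qquad
a + m_1 + \cdots + m_r \leq nt.
\end{equation}
Then $R_t \subseteq J + \wp^{a+1}$, where
$J = \wp_1^{m_1} \cap \cdots \cap \wp_r^{m_r}$.
\end{proposition}

\begin{proof}
We use induction on $t$, letting all the other data vary. If every
$m_i$ is zero, as happens when $t=0$, then $J = R$. Otherwise we discard
the points with $m_i = 0$ and assume $m_1 \geq \cdots \geq m_r \geq 1$.
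We may also assume $r \geq n$: if $r < n$ we can replace $n$ by $r$,
because $a + \sum m_i \leq \sum (a+m_i) \leq rt$.

Write $\wp_0 = \wp$. By $n$-independence, the evaluation map
$R_1 \to \bigoplus_{i=0}^n (R/\wp_i)_1$ is onto in each degree $e_j$,
and hence onto. Let $V_i$ be the preimage of the $i$th summand. It
consists of the linear forms lying in $\wp_l$ for all
$l \in \{0,\ldots,n\} \setminus \{i\}$, and surjectivity gives
\begin{equation}\label{span}
R_1 = V_0 + V_1 + \cdots + V_n, \qquad \wp \cap R_1 = V_1 + \cdots + V_n.
\end{equation}
For $0 \leq i \leq n$, let $J_i$ be obtained from $J$ by lowering $m_l$
by one for each $l \in \{1,\ldots,n\} \setminus \{i\}$. Then
$V_iJ_i \subseteq J$.

The multiplicities of $J_0$ satisfy \eqref{numerical} with $(0,t-1)$ in
place of $(a,t)$. Indeed, their sum has dropped by $n$, and a
multiplicity $m_l$ that was not lowered satisfies
$(n+1)m_l \leq m_1 + \cdots + m_{n+1} \leq nt$, so $m_l \leq t-1$.
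By induction $R_{t-1} \subseteq J_0 + \wp$, and \eqref{span} gives
\begin{equation}\label{first}
R_t \subseteq V_0R_{t-1} + \wp \subseteq J + \wp.
\end{equation}
This settles the case $a=0$.

If $a \geq 1$ and $1 \leq i \leq n$, the multiplicities of $J_i$ satisfy
\eqref{numerical} with $(a-1,t-1)$ in place of $(a,t)$, since none has
increased and their sum has dropped by $n-1$. By induction
$R_{t-1} \subseteq J_i + \wp^a$. As $\wp$ is generated by linear forms,
\eqref{span} gives
\[
\wp \cap R_t = \sum_{i=1}^n V_iR_{t-1}
\subseteq \sum_{i=1}^n V_i(J_i + \wp^a) \subseteq J + \wp^{a+1}.
\]
Together with \eqref{first}, this shows that
$R_t \subseteq J + \wp^{a+1}$.
\end{proof}

The bounds announced in the introduction are the case $n = n_k$ of the
following theorem.

\begin{theorem}\label{fat}
Let $P_1,\ldots,P_s$ be $n$-independent points of $\pnk$ with
$s \geq 2$, and let $Z = m_1P_1 + \cdots + m_sP_s$ with
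$m_1 \geq \cdots \geq m_s \geq 1$. Put
\[
T = \max\left\{m_1+m_2-1,
\left\lfloor \frac{\sum_{i=1}^s m_i + n - 2}{n} \right\rfloor\right\}.
\]
Then $\ri(R/I_Z) \leq T$ and $\reg(I_Z) \leq T+1$.
\end{theorem}

\begin{proof}
The number $T$ is the least integer with $T \geq m_1+m_2-1$ and
$nT \geq \sum m_i - 1$. So for each $i$, Proposition \ref{separate}
applies with $P = P_i$, $a = m_i-1$ and $t = T$, and yields
\[
R_T \subseteq \Bigl(\,\bigcap_{l \neq i} \wp_l^{m_l}\Bigr) + \wp_i^{m_i}.
\]
This says that the image of $R_T$ in $B_T$ contains the $i$th summand.
Hence $C_T = 0$, that is, $c(Z) \leq T$. Since $m_1 \leq T$, both bounds
follow from Lemma \ref{reduction}.
\end{proof}

The proofs are now complete. We end by showing that the bound is
attained, and that generic position of $\X$ alone does not imply it.

\begin{remark}
Let $Q_i$ be the projection of $P_i$ to $\pr^{n_k}$, and suppose that
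$t \geq m_1-1$ and $C_t = 0$. The vanishing of $C_{te_k}$ means that
forms of degree $t$ on $\pr^{n_k}$ realize arbitrary jets of order
$m_i-1$ at all the $Q_i$ simultaneously. Restricting to a smooth
rational curve $\Gamma \subseteq \pr^{n_k}$ and counting dimensions, we
obtain
\begin{equation}\label{curve}
\sum_{Q_i \in \Gamma} m_i \leq t \deg \Gamma + 1.
\end{equation}
Now take $s \geq 2$ points whose projections to each factor are distinct
points of a rational normal curve, as in \cite{CTV} for $k=1$. They are
$n_k$-independent. By Lemma \ref{reduction} we may use \eqref{curve} with
$t = \reg(I_Z)-1$. Applied to the line $Q_1Q_2$ and to the rational
normal curve, it gives $t \geq T$. Thus $\reg(I_Z) = T+1$ occurs in
every $\pnk$ and for all multiplicities.
\end{remark}

\begin{example}\label{example}
The points $[1:0:0]$, $[0:1:0]$, $[1:1:0]$, $[0:0:1]$ of $\pr^2$ have
Hilbert function $h = (1,3,4,4,\ldots)$. Their image $\X$ under the
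diagonal embedding in $(\pr^2)^k$ has
$\dim_{\kk}(R/\Ix)_{\bt} = h(|\bt|)$, so it is in generic position. It
is $1$-independent but not $2$-independent. Give each point multiplicity
$m > k$. The number $T$ of the introduction is then $2m$, and $c(Z)$ is
finite by the proof of Theorem \ref{fat} with $n=1$. The first three
points are collinear, so \eqref{curve} shows that $C_{3m-2} \neq 0$. By
Lemma \ref{reduction},
\[
\ri(R/I_Z) \geq 3m-1 > T \qquad\mbox{and}\qquad \reg(I_Z) \geq 3m > T+k.
\]
\end{example}

\end{document}
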